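\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{\bf Stacks of rectangles\\ and generalized Pr\'ekopa-Leindler inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bobkov, Colesanti and Fragal\`a showed that a Brunn-Minkowski inequality for a monotone set functional implies a Pr\'ekopa-Leindler type inequality for its extension to functions. We give a short elementary proof, valid for the whole range of exponents. We pile the same number of rectangles under each of two distribution functions, with equal areas within each pile, and average the piles term by term. Minkowski's inequality shows that the new pile fits under the third distribution function, and H\"older's inequality bounds its area. The inequalities for hyperbolic functionals and quermassintegrals follow.
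\end{abstract}

\noindent{\small {\sl 2020 MSC}: 52A40, 26D15, 39B62}

\section{Introduction}

Let $\Phi$ be a non-negative functional on a family of subsets of $\R^n$, increasing with respect to inclusion. The main examples are the volume and the other quermassintegrals $W_i$ on the class $\K^n$ of non-empty compact convex sets. Such a functional acts on non-negative functions through their level sets:
\begin{equation}\label{ext}
\Phi(f)=\int_0^{+\infty}\Phi(\{f\ge r\})\,dr .
\end{equation}

Bobkov, Colesanti and Fragal\`a \cite[Theorem 4.2]{BCF} proved that concavity survives this extension. If $\Phi$ satisfies a Brunn-Minkowski inequality with exponent $\gamma\le1$, and $h$ dominates the $\alpha$-means of $f$ and $g$ for some $\alpha\ge-\gamma$, then $\Phi(h)$ dominates the $\beta$-mean of $\Phi(f)$ and $\Phi(g)$, where $1/\beta=1/\alpha+1/\gamma$. For the volume, this is the Borell-Brascamp-Lieb form of the Pr\'ekopa-Leindler inequality \cite{Bor,BL}. The surface area had been considered in \cite{Bob}, and functional quermassintegrals were introduced independently in \cite{MiRo}. The purpose of this note is to simplify the proof of this theorem.

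The original proof extends an observation of Ball \cite{Ball}. By a power substitution and a discussion of several ranges of the exponents, it reduces the theorem to the one-dimensional Borell-Brascamp-Lieb inequality, which is taken as known. A second way to pass from sets to functions is monotone transport, which goes back to Henstock and Macbeath \cite{HM}. See \cite{Mar} for its use with general means, and \cite{FHT,MaRa} for its use in matching the heights of level sets.

The work closest to ours is that of Malliaris, Melbourne, Roberto and Roysdon \cite{MMRR}, who treat abstract sup-convolutions on measure spaces. Adapting the method of Hadwiger and Ohmann \cite{HO}, they cut two step functions so as to split both integrals in the same ratio. They then use the superadditivity of the $\alpha$-mean for $\alpha\le1$ and induct on the number of values. To obtain Borell-Brascamp-Lieb inequalities, they apply this at the endpoint $\alpha=-\gamma$, and reach the other exponents by a normalization and H\"older's inequality. Techniques of this kind are also reviewed in \cite{CE}. We have not seen the full text of that note, and our comparison does not extend to it.

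The balanced cutting and the use of superadditivity come from these sources, and our pairing of rectangles is a finite form of monotone transport. The simplification lies in two points:

\smallskip
-- all the cuts are made at once, into pieces of equal area, and each function is treated separately (Lemma \ref{stack});

\smallskip
-- superadditivity is applied to the values of $\Phi$ instead of the values of the functions, so that it requires exactly the assumption $\gamma\le1$ of the theorem.

\smallskip\noindent
The theorem then follows from two chains of inequalities between finite sums, \eqref{fits} and \eqref{area}, which are the same for all $\alpha$ and $\gamma$. There is no induction, change of variables, differentiation or reduction to an endpoint, and no Pr\'ekopa-Leindler inequality is assumed in any dimension.

Section 2 fixes the notation and recalls the two classical inequalities we need. Section 3 contains the proof, followed by the applications. Results of \cite{BCF} are numbered as in the arXiv version.

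\section{Preliminaries}

\subsection{Means}

Fix weights $s,t>0$. For $a,a'\in(0,+\infty)$ and real $p\ne0$, put
$$
M_p(a,a')=\big(s\,a^p+t\,a'^p\big)^{1/p},
$$
and let $M_0(a,a')=a^sa'^t$, $M_{-\infty}=\min$, $M_{+\infty}=\max$. \emph{Whenever the exponent $0$ occurs, we assume $s+t=1$.} Each $M_p$ is then continuous, non-decreasing in both variables and homogeneous of degree one. We extend it to infinite arguments by monotone limits. If an argument vanishes, we use the same formula for $p>0$, and the value $0$ for $p\le0$.

Throughout the paper,
\begin{equation}\label{exp}
\gamma\in[-\infty,1],\qquad \alpha\in[-\gamma,+\infty],\qquad
\beta=\frac{\alpha\gamma}{\alpha+\gamma}.
\end{equation}
Here $\beta=0$ if $\alpha=0$ or $\gamma=0$, $\beta=-\infty$ if $\alpha=-\gamma\ne0$, and $\beta=\gamma$ if $\alpha=+\infty$.

The following are the inequalities of Minkowski and H\"older for two terms \cite[Chapter II]{HLP}. We recall the proofs to confirm the ranges of the exponents.

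\begin{lemma}
For all $a,a',b,b'\in(0,+\infty)$,
\begin{align}
M_\gamma(a,a')+M_\gamma(b,b')&\le M_\gamma(a+b,a'+b'),\label{mink}\\
M_\alpha(a,a')\,M_\gamma(b,b')&\ge M_\beta(ab,a'b').\label{hold}
\end{align}
\end{lemma}

\begin{proof}
Since $\gamma\le1$, the set $\{M_\gamma\ge1\}$ is convex. It contains $(a,a')/m$ and $(b,b')/m'$, where $m=M_\gamma(a,a')$ and $m'=M_\gamma(b,b')$. Hence it contains $(a+b,a'+b')/(m+m')$, which is \eqref{mink}.

For \eqref{hold}, let $\alpha,\gamma$ be finite and non-zero with $\alpha+\gamma>0$; the other cases are limits of this one. By homogeneity, assume that both factors on the left equal $1$. With $\theta=\gamma/(\alpha+\gamma)$, we have $(ab)^\beta=(a^\alpha)^\theta(b^\gamma)^{1-\theta}$. This is at most $\theta a^\alpha+(1-\theta)b^\gamma$ if $\beta>0$, when $0<\theta<1$, and at least that quantity if $\beta<0$, when $\theta\notin[0,1]$. The same holds for $a',b'$. Summing with weights $s,t$ gives $M_\beta(ab,a'b')\le1$ in both cases.
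\end{proof}

\subsection{Monotone concave functionals}

Let $\A$ be a family of subsets of $\R^n$ containing $\emptyset$. Let $\Phi:\A\to[0,+\infty]$ be monotone with respect to inclusion, with $\Phi(\emptyset)=0$. We write $\F(\A)$ for the set of functions $f:\R^n\to[0,+\infty]$ such that $\{f\ge r\}\in\A$ for all $r>0$. For these functions, $\Phi(f)$ is defined by \eqref{ext}.

\begin{definition}\label{def}
The functional $\Phi$ is \emph{$\gamma$-concave with weights $(s,t)$} if
\begin{equation}\label{conc}
\Phi(C)\ge M_\gamma\big(\Phi(A),\Phi(A')\big)
\end{equation}
for all $A,A',C\in\A$ such that $sA+tA'\subseteq C$ and $\Phi(A),\Phi(A')>0$.
\end{definition}

A monotone $(\gamma,\lambda)$-concave functional in the sense of \cite{BCF} has this property with weights $(1-\lambda,\lambda)$. The set $C$ is there only because a sum of Borel sets need not be Borel.

The two settings of \cite{BCF} are the Borel sets and $\K^n\cup\{\emptyset\}$. In the second one, $\Phi$ extends to all subsets of $\R^n$ by
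\begin{equation}\label{inner}
\Phi(A)=\sup\{\Phi(K):K\in\K^n,\ K\subseteq A\}.
\end{equation}
Since $\K^n$ is closed under Minkowski combinations, this extension preserves \eqref{conc}. Thus level sets which are unbounded or not closed are covered as well.

\section{Generalized Pr\'ekopa-Leindler inequalities}

\subsection{Stacks under a monotone function}

Let $u:(0,+\infty)\to[0,+\infty]$ be non-increasing. A \emph{stack} for $u$ is a finite sequence of pairs $(r_1,d_1),\dots,(r_N,d_N)$ of positive real numbers such that
$$
d_1+\dots+d_j\le u(r_j),\qquad j=1,\dots,N.
$$
One should picture rectangles of width $r_j$ and thickness $d_j$, piled against the vertical axis.

\begin{lemma}\label{stack}
{\rm(i)} Every stack for $u$ satisfies $\sum_j r_jd_j\le\int_0^{+\infty}u$.

{\rm(ii)} If $0<F<\int_0^{+\infty}u$, then for every sufficiently large $N$ there is a stack of $N$ pairs with $r_jd_j=F/N$ for all $j$.
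\end{lemma}

\begin{proof}
(i) The rectangles $(0,r_j)\times(d_1+\dots+d_{j-1},\,d_1+\dots+d_j)$ are disjoint and lie under the graph of $u$.

(ii) Take a lower Riemann sum of a truncation of $u$ with value $S>F$. The corresponding step function is non-increasing. Cutting the region under it horizontally at each step, we obtain a stack of, say, $k$ rectangles with total area $S$.

Now slice each rectangle horizontally into strips of area $F/N$, discarding what is left over. That is, replace each pair $(r,d)$ by $\lfloor Nrd/F\rfloor$ copies of $(r,F/(Nr))$. These copies have total thickness at most $d$, so the result is again a stack. It has at least $NS/F-k$ members, which is at least $N$ when $N$ is large. Keep the first $N$.
\end{proof}

\subsection{The inequality for monotone $\gamma$-concave functionals}

With $s=1-\lambda$ and $t=\lambda$, the next statement is Theorem 4.2 of \cite{BCF}.

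\begin{teo}\label{main}
Let $\alpha,\beta,\gamma$ be as in \eqref{exp}, and let $\Phi$ be monotone and $\gamma$-concave with weights $(s,t)$. Let $f,g,h\in\F(\A)$, with $\Phi(f),\Phi(g)>0$. If
\begin{equation}\label{hyp}
h(sx+ty)\ge M_\alpha\big(f(x),g(y)\big)\qquad\text{whenever } f(x),g(y)>0,
\end{equation}
then
\begin{equation}\label{concl}
\Phi(h)\ge M_\beta\big(\Phi(f),\Phi(g)\big).
\end{equation}
\end{teo}

The positivity of $\Phi(f)$ and $\Phi(g)$ is tacit in \cite{BCF} and cannot be omitted; see Remark \ref{zero}.

\begin{proof}
Let $u(r)$, $v(r)$, $w(r)$ be the values of $\Phi$ on $\{f\ge r\}$, $\{g\ge r\}$, $\{h\ge r\}$. These functions are non-increasing, with integrals $\Phi(f)$, $\Phi(g)$, $\Phi(h)$. By \eqref{hyp},
\begin{equation}\label{incl}
s\{f\ge r\}+t\{g\ge r'\}\subseteq\{h\ge M_\alpha(r,r')\},\qquad r,r'>0.
\end{equation}

Fix $0<F<\Phi(f)$ and $0<G<\Phi(g)$. By Lemma \ref{stack}(ii), for one and the same $N$ there are stacks $(r_j,d_j)_{j\le N}$ for $u$ and $(r'_j,d'_j)_{j\le N}$ for $v$ with
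$$
r_jd_j=F/N,\qquad r'_jd'_j=G/N .
$$
In particular $u(r_j),v(r'_j)>0$. We use in turn \eqref{mink}, the definition of a stack, and \eqref{conc} applied to \eqref{incl}. For every $j$, this gives
\begin{equation}\label{fits}
\sum_{i\le j}M_\gamma(d_i,d'_i)
\le M_\gamma\Big(\sum_{i\le j}d_i,\sum_{i\le j}d'_i\Big)
\le M_\gamma\big(u(r_j),v(r'_j)\big)
\le w\big(M_\alpha(r_j,r'_j)\big).
\end{equation}
So the pairs $\big(M_\alpha(r_j,r'_j),M_\gamma(d_j,d'_j)\big)$ form a stack for $w$. By Lemma \ref{stack}(i) and \eqref{hold},
\begin{equation}\label{area}
\Phi(h)\ge\sum_{j=1}^N M_\alpha(r_j,r'_j)\,M_\gamma(d_j,d'_j)
\ge N\,M_\beta\Big(\frac FN,\frac GN\Big)=M_\beta(F,G).
\end{equation}
Let $F\uparrow\Phi(f)$ and $G\uparrow\Phi(g)$.
\end{proof}

\begin{remark}\label{zero}
Suppose that $\Phi(f)=0$; the case $\Phi(g)=0$ is symmetric. If $\beta\le0$, then \eqref{concl} is trivial. If $\beta>0$, that is, if $\alpha,\gamma>0$, it can fail. For example, let $\Phi(A)$ be the length of $A\cap(0,+\infty)$, with $n=1$, $\gamma=1$, $\alpha=+\infty$ and $s=t=\frac12$. Let $f,g,h$ be the characteristic functions of $\{-2\}$, $[0,1]$, $[-1,-\frac12]$. Then \eqref{hyp} holds, but $\Phi(h)=0<\frac12=M_1(\Phi(f),\Phi(g))$.

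However, \eqref{concl} remains true if $f\not\equiv0$ and \eqref{conc} holds for all non-empty $A,A'$. Indeed, fix $r>0$ with $\{f\ge r\}\ne\emptyset$. Since $M_\alpha(r,r')\ge t^{1/\alpha}r'$, the inclusion \eqref{incl} gives $w(t^{1/\alpha}r')\ge t^{1/\gamma}v(r')$ for all $r'>0$. Integrating, we get $\Phi(h)\ge t^{1/\beta}\Phi(g)=M_\beta(0,\Phi(g))$.
\end{remark}

\subsection{Hyperbolic functionals and quermassintegrals}

Let $\A$ be invariant under dilations. A monotone functional $\Phi$ is \emph{hyperbolic} if it is $(-\infty)$-concave with weights $(1-\lambda,\lambda)$ for every $\lambda\in(0,1)$. It is \emph{homogeneous of order $\rho$} if $\Phi(cA)=c^\rho\Phi(A)$ for all $c>0$. The smallest non-negative function satisfying \eqref{hyp} is
$$
(s\cdot f\oplus t\cdot g)(z)=\sup\big\{M_\alpha(f(x),g(y)):\ z=sx+ty,\ f(x),g(y)>0\big\},
$$
where $\sup\emptyset=0$. Since Theorem \ref{main} allows arbitrary weights, it yields Theorem 4.7 of \cite{BCF} directly.

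\begin{cor}
Let $\Phi$ be hyperbolic and homogeneous of order $\rho$, where $\rho<0$ or $\rho\ge1$. Let $s,t>0$ and $\alpha\in[-1/\rho,+\infty]$, with $s+t=1$ if $\alpha=0$. If $f,g,h\in\F(\A)$ satisfy $\Phi(f),\Phi(g)>0$ and $h\ge s\cdot f\oplus t\cdot g$, then
$$
\Phi(h)\ge M_\beta\big(\Phi(f),\Phi(g)\big),\qquad \beta=\frac{\alpha}{1+\alpha\rho}.
$$
\end{cor}

\begin{proof}
It suffices to check \eqref{conc} for $\gamma=1/\rho\le1$, which is the usual scaling argument. Let $sA+tA'\subseteq C$, $0<a<\Phi(A)$ and $0<a'<\Phi(A')$. Put $m=sa^\gamma+ta'^\gamma$ and $\lambda=ta'^\gamma/m$. Then
$$
(1-\lambda)\,a^{-\gamma}A+\lambda\,a'^{-\gamma}A'\subseteq m^{-1}C,
$$
and $\Phi>1$ on both $a^{-\gamma}A$ and $a'^{-\gamma}A'$. Hence $\Phi(m^{-1}C)\ge1$, that is, $\Phi(C)\ge m^\rho=M_\gamma(a,a')$. Let $a\uparrow\Phi(A)$ and $a'\uparrow\Phi(A')$.
\end{proof}

For $0\le i\le n-1$, the quermassintegral $W_i$ is monotone and satisfies
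$$
W_i(sK+tL)^{\frac1{n-i}}\ge s\,W_i(K)^{\frac1{n-i}}+t\,W_i(L)^{\frac1{n-i}}
$$
for all $K,L\in\K^n$ and $s,t>0$ \cite[Section 7.4]{Sch}. Its extension \eqref{inner} therefore satisfies \eqref{conc} with $\gamma=1/(n-i)$ for all non-empty sets. Theorem \ref{main} and Remark \ref{zero} give the following statement, which contains Corollary 4.8 of \cite{BCF}.

\begin{cor}
Let $0\le i\le n-1$, $s,t>0$ and $\alpha\in[-\frac1{n-i},+\infty]$, with $s+t=1$ if $\alpha=0$. For all $f,g:\R^n\to[0,+\infty]$, neither of which vanishes identically,
$$
W_i(s\cdot f\oplus t\cdot g)\ge M_\beta\big(W_i(f),W_i(g)\big),\qquad
\beta=\frac{\alpha}{1+\alpha(n-i)}.
$$
\end{cor}

\begin{remark}
The Steiner-type formula \cite[Theorem 3.4]{BCF} is independent of the above. Its proof is already short, and we only recall it. Let $f\ge0$ be quasi-concave, upper semicontinuous and vanishing at infinity. Let $B$ be the closed unit ball, and put $f_\varepsilon(x)=\sup_{x+\varepsilon B}f$. The supremum is attained, so $\{f_\varepsilon\ge r\}=\{f\ge r\}+\varepsilon B$ for $r>0$. Integrating the classical Steiner formula over $r$ gives $\int f_\varepsilon=\sum_{i=0}^n\binom ni W_i(f)\,\varepsilon^i$.
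\end{remark}

\end{document}
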